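\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}
\title[Evacuation and wall crossing through faces]{Evacuation and wall crossing through faces for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

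\begin{abstract}
We compute the wall crossing bijections for the category $\mathcal{O}$ of cyclotomic rational Cherednik algebras through faces of arbitrary codimension. They are given by an explicit procedure based on the evacuation of the symbol of a multipartition, or of its periodic extension. In particular, the Mullineux involution is computed by jeu de taquin.
\end{abstract}

\maketitle

\section{Introduction}

The simple modules in the category $\mathcal{O}$ of a rational Cherednik algebra of type $G(l,1,n)$ are labelled by the $l$-partitions of $n$. The algebra depends on a parameter $(\kappa,h_1,\ldots,h_l)$, and the parameters which differ from a given one by integers are distributed among the chambers of a hyperplane arrangement. Losev \cite{Lo1,Lo2} has connected the categories of two adjacent chambers by a perverse equivalence, hence by a permutation of the $l$-partitions. The same question arises for two chambers which are opposite with respect to a face of any codimension \cite{Lo3,Lo4}. The resulting bijections are not the compositions of the codimension one bijections along a minimal gallery (Example \ref{ex:cycle}).

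Three cases have been settled. For a wall $h_i-h_j=\kappa m$, Jacon and Lecouvey \cite{JL1} have shown that the bijection is a matching procedure on two rows of the symbol. For the wall $\kappa=0$, Losev \cite{Lo1} has expressed it through the Mullineux involution. At the other extreme, crossing the smallest face amounts to Ringel duality. Gerber, Jacon and Norton \cite{GJN} have identified its bijection with a generalized Mullineux involution $\Phi$, defined by following paths in three commuting crystals. On Uglov multipartitions, an algorithm for $\Phi$ avoiding such paths was given earlier in \cite{JL2}.

In this paper we extend the theorem of \cite{JL1} to every face and every multipartition (Theorem \ref{thm:main}). As in \cite{JL1}, $\kappa$ is rational with denominator $e\geq2$, and the answer is a procedure on symbols which requires no path in a crystal. Its basic step, denoted by $\ev$, is to insert the rows of a symbol into a tableau by column insertion and to extract them by reverse row insertion. For two rows, this is the procedure of \cite{JL1}. If $\kappa$ does not vanish on the face, the bijection is $\ev$, applied to certain sets of rows. If $\kappa$ vanishes on the face, we repeat these rows periodically, apply $\ev$ to a long piece of the result, and read the middle rows.

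The heart of the paper is Theorem \ref{thm:limit}. It states that these middle rows stabilize, after an explicit number of repetitions, and it determines their limit for every multipartition. The limit is the Ringel duality bijection exactly when the Heisenberg depth is zero. In general the Heisenberg part escapes to the boundary, and we restore it by a Euclidean division. Already for $l=1$, this gives a description of the Mullineux involution which seems to be new (Corollary \ref{cor:mull}).

Several ideas come from earlier work. The reduction to a generic point of a face follows Losev's treatment of walls \cite{Lo1}. The map $\ev$ is a form of the crystal commutor of Henriques and Kamnitzer \cite{HK}. Its appearance for the faces not contained in $\kappa=0$ is to be expected from the finite type results of \cite{Lo4,HLLY} and from work of Krylov and Losev announced in \cite{KMR}. An affine Robinson--Schensted correspondence is realized as a limit of finite ones in \cite{CPY}, and two copies of a partition are used to study the Mullineux involution in \cite{JL3}.

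Section 2 recalls the crystal structures on binary matrices. The procedures are described and justified in Section 3, which is purely combinatorial. Section 4 relates them to Cherednik algebras.

\section{Binary matrices and their crystals}

\subsection{Symbols of multipartitions}

Fix $e\geq2$ and $l\geq1$. We write $\Pi^l(n)$ for the set of $l$-partitions $\bl=(\lambda^1,\ldots,\lambda^l)$ of rank $|\bl|=n$. Given a charge $\bt\in\Z^l$, the node $(a,b,j)$ has \emph{content} $b-a+t_j$. The \emph{JMMO order} sorts nodes with contents congruent modulo $e$ by increasing content, and nodes of equal content by decreasing $j$. Every partition is uniquely of the form $\rho\sqcup\sigma^e$, where $\rho$ is $e$-regular and $\sigma^e$ repeats each part of $\sigma$ exactly $e$ times. We call this its \emph{Euclidean division}.

A partition $\lambda$ with charge $t$ is encoded by the set $\{\lambda_k-k+1+t\mid k\geq1\}$. A \emph{matrix} is a family $X=(X_j)_{j\in I}$ of such sets, called its rows, indexed by an interval $I\subset\Z$. The site $(j,x)$, in row $j$ and column $x$, is a \emph{bead} if $x\in X_j$ and a \emph{hole} otherwise. When $I$ is finite, we may discard full columns on the left and empty columns on the right. We obtain a finite binary matrix, the symbol of the multipartition, whose row sums record the charge. A \emph{staircase} is a matrix with $X_j=(-\infty,t_j]$ and $t_j\leq t_{j+1}$ for all $j$.

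\subsection{Row and column operators}

For two adjacent columns $x,x+1$, attach to the row $j$ the letter $A$ if $X_j$ contains $x$ but not $x+1$, and the letter $R$ if it contains $x+1$ but not $x$. For two adjacent rows $j,j+1$, attach to the column $x$ the letter $A$ if $x\in X_{j+1}\setminus X_j$, and the letter $R$ if $x\in X_j\setminus X_{j+1}$.

Choose a sign. In both situations, read the letters by decreasing index for the sign $+$ and by increasing index for the sign $-$. Then delete factors $RA$ until a word $A^pR^q$ remains. The lowering operator moves one bead so as to turn the last remaining $A$ into $R$. The raising operator turns the first remaining $R$ into $A$. The result is $0$ if there is no such letter. This defines the \emph{column operators} $f_x^\pm,e_x^\pm$ and the \emph{row operators} $\dot f_j^\pm,\dot e_j^\pm$, which we call \emph{elementary}.

Set $n_j(x)=x-\#\{y\leq x\mid y\notin X_j\}$. This function is weakly increasing, and equals the charge of $X_j$ for large $x$. The difference $n_j(x)-n_{j+1}(x)$ is the number of letters $R$ minus the number of letters $A$ in the columns $\leq x$. Therefore
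\begin{equation}\label{eq:count}
\begin{gathered}
\dot e_j^+X=0\iff n_j\leq n_{j+1},\\
\text{if $\dot e_j^+$ moves a bead in column $y$, then } n_j(y)>n_{j+1}(y).
\end{gathered}
\end{equation}

The following is the crystal version of skew Howe duality \cite{DK,vL}. The statements for the two signs are deduced from one another by reversing the rows.

\begin{proposition}\label{prop:howe}
Fix a sign and a finite size of binary matrices. The operators of each kind commute with those of the other kind, and do not affect whether these are defined. The matrices killed by all raising operators are the staircases. The connected component of a staircase is the product of the two irreducible crystals whose highest weights are given by its column sums and its row sums.
\end{proposition}

\subsection{Periodic matrices and Fock spaces}

A charged $l$-partition $(\bl,\bt)$ extends uniquely to a \emph{periodic matrix} $X=(X_j)_{j\in\Z}$ with $X_{j+l}=X_j+e$. We identify the two. For $i\in\Z/e\Z$, the operators $f_x^\pm$ with $x\equiv i$ involve disjoint pairs of columns. Their product is the \emph{periodic operator} $f_i^\pm$. We define $e_i^\pm$ in the same way, as well as $\dot f_j^\pm,\dot e_j^\pm$ for $j\in\Z/l\Z$ when $l\geq2$. For $l=1$ there are no periodic row operators.

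A node of content $x$ in the row $j+kl$ corresponds to a node of content $x-ke$ in $\lambda^j$. Reading the rows by decreasing index thus gives the JMMO order, and the $f_i^+$ define the JMMO crystal of the Fock space. The \emph{dual matrix} $\dot X_x=\{j\mid x\notin X_j\}$ satisfies $\dot X_{x+e}=\dot X_x+l$, so it encodes an $e$-partition $\dot\bl$. This is the level-rank duality of \cite{Ge,GJN}. It exchanges the row and column operators of a given sign.

\subsection{The generalized Mullineux involution}

Let $\tau$ be the involution sending $(\bl,\bt)$ to the multipartition $((\lambda^l)^\tr,\ldots,(\lambda^1)^\tr)$ with charge $-\bt_\rev=(-t_l,\ldots,-t_1)$. It rotates the matrix by a half turn and exchanges beads and holes. So it conjugates $f_i^+$ to $f_{-i}^-$ and $\dot f_j^+$ to $\dot f_{-j}^-$.

We shall use the following results on the Heisenberg crystal operators $\tilde a_\sigma$, which are indexed by partitions $\sigma$.

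\begin{theorem}[\cite{Ge,Lo1,GJN}]\label{thm:triple}
\begin{enumerate}
\item Each periodic matrix is uniquely of the form $X=\tilde a_\sigma X^\circ$, where $X^\circ$ is obtained from a periodic staircase by periodic lowering operators of sign $+$. The operator $\tilde a_\sigma$ commutes with the periodic operators of sign $+$, preserves the charge, and adds $|\sigma|$ nodes of each residue modulo $e$.
\item If $t_{j+1}-t_j>|\bl|$ for $1\leq j<l$, then the Euclidean division of $\lambda^l$ is $\rho\sqcup\sigma^e$, and $X^\circ$ is obtained by replacing $\lambda^l$ with $\rho$.
\item There is a unique bijection $\Phi$ which sends $(\boldsymbol\emptyset,\bt)$ to $(\boldsymbol\emptyset,-\bt_\rev)$ and satisfies
\[
\Phi f_i^+=f_{-i}^+\Phi,\qquad \Phi\dot f_j^+=\dot f_{-j}^+\Phi,\qquad \Phi\tilde a_\sigma=\tilde a_{\sigma^\tr}\Phi .
\]
It preserves the rank and changes the charge $\bt$ into $-\bt_\rev$.
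\end{enumerate}
\end{theorem}

For (1) and (3), see \cite[Section 2]{GJN}. When $l=1$, we have $\Phi(\rho\sqcup\sigma^e)=m_e(\rho)\sqcup(\sigma^\tr)^e$, where $m_e$ is the Mullineux involution. Assertion (2) is, up to transposition, \cite[Proposition 1.1]{Lo1}, where it is stated for the vertices killed by all $e_i^+$. The general case follows, because for such a charge the crystal is a tensor product of level one crystals, and these commute with $\rho\mapsto\rho\sqcup\sigma^e$. The integer $|\sigma|$ is the \emph{Heisenberg depth} of $X$.

We set $\Theta=\tau\Phi$. This bijection preserves the rank and the charge, fixes the staircases, and carries each periodic operator of sign $+$ to the same operator of sign $-$. Since $\Phi$ is an involution, $\Theta^{-1}=\tau\Theta\tau$.

\section{Description of the bijections}

\subsection{The finite procedure}

Let $X=(X_1,\ldots,X_k)$ be a finite binary matrix. We regard each set $X_j$ as a tableau with one column, and multiply tableaux in the plactic monoid \cite{Fu}.

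\begin{definition}
Column insert $X_1,X_2,\ldots,X_k$ in turn into the empty tableau, each from its smallest to its largest letter. The letters of $X_j$ add a vertical strip to the shape. Then remove these strips by reverse row insertion, starting with the last one and treating each from bottom to top. Let $Y_j$ be the set of letters expelled by the $j$-th strip. The \emph{evacuation} of $X$ is $\ev(X)=(Y_1,\ldots,Y_k)$.
\end{definition}

By the Pieri rule \cite[\S1.1]{Fu}, $\ev(X)$ is the only matrix $Y$ such that
\begin{equation}\label{eq:ev}
Y_1\cdots Y_k=X_k\cdots X_1,\qquad
\operatorname{shape}(Y_1\cdots Y_j)=\operatorname{shape}(X_j\cdots X_1)\quad(1\leq j\leq k).
\end{equation}

\begin{proposition}\label{prop:ev}
The map $\ev$ is the unique bijection which fixes the staircases and carries each elementary operator of sign $+$ to the same operator of sign $-$. It preserves the row sums and the column sums.
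\end{proposition}

\begin{proof}
By Proposition \ref{prop:howe} there is exactly one such bijection $X\mapsto Y$, and it preserves the sums. We check (\ref{eq:ev}). The column operators of sign $+$ are the usual crystal operators on the word $X_k\cdots X_1$, and those of sign $-$ are the usual operators on $Y_1\cdots Y_k$. A crystal isomorphism preserves plactic classes, which gives the first equality.

Now apply Proposition \ref{prop:howe} to the first $j$ rows. It shows that the column lengths of the tableau $X_j\cdots X_1$ are the first $j$ row sums of the matrix obtained from $X$ by applying $\dot e_1^+,\ldots,\dot e_{j-1}^+$ as long as possible. The same holds for $Y_1\cdots Y_j$ with the sign $-$. So the shapes agree.
\end{proof}

By uniqueness, adding full columns on the left or empty columns on the right does not affect $\ev$. Thus $\ev$ is a permutation of the multipartitions of given rank and charge. It is the Sch\"utzenberger involution of the row crystal followed by the reversal of the rows. For $k=2$ it is the map $\Phi^\infty_{(t_1,t_2)}$ of \cite{JL1}, which is the only rank preserving isomorphism between the two column crystals.

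\subsection{Evacuation of a periodic matrix}

Put $\phi(j,x)=x/e-j/l$. A matrix has \emph{width at most $w$} if its sites with $\phi\leq-w$ are beads and its sites with $\phi\geq w$ are holes. A raising operator preserves this property, because it decreases the value of $\phi$ on one bead (in each period). A lowering operator increases the width by at most $1$. Set $I_N=\{j\in\Z\mid |j|\leq Nl\}$.

\begin{theorem}\label{thm:limit}
Let $X=(\bl,\bt)$ be a periodic matrix of width at most $w$, where $w$ is a positive integer. If $N\geq16(w+|\bl|+|\dot\bl|)$, then the rows $1,\ldots,l$ of $\ev\big((X_j)_{j\in I_N}\big)$ are those of $\Theta(X^\circ)$.
\end{theorem}

We denote by $\sE(X)$ the periodic matrix with these $l$ rows. The theorem says that $\sE(X)=\Theta(X^\circ)$. We have not tried to optimize the bound on $N$.

\begin{example}
Take $l=1$, $e=3$ and $\lambda=(5)$. The evacuation of five consecutive rows is
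\[
(5),\ (5),\ (5),\ (5),\ (5)\quad\longmapsto\quad(2),\ (2,2),\ (2,2,1),\ (2,2,1),\ (5,3,1),
\]
and indeed $m_3(5)^\tr=(3,2)^\tr=(2,2,1)$. Now take $e=2$ and $\lambda=(1,1)$, so that $\sigma=(1)$. Three consecutive rows are sent to $\emptyset,\emptyset,(1^6)$, although $\Theta(1,1)=(2)$. All the nodes have gone to the boundary.
\end{example}

The proof uses two lemmas. Fix positive integers $W$ and $N$. For a matrix $K$ with rows indexed by $I_N$, a periodic matrix $X$ and an integer $u\geq0$, we write $K\equiv_uX$ if $K$ and $X$ agree at all sites $(j,x)\in I_N\times\Z$ such that $|j|\leq ul$ \emph{or} $|x|\leq ue$.

Let $g=g_m\cdots g_1$ be a product of periodic column operators. A \emph{lift of $g$ of radius $v$} is a product $G_m\cdots G_1$, where each $G_k$ is a finite product of distinct elementary factors of $g_k$, including all those which involve a column with $|x|\leq ve$. Lifts of products of row operators are defined likewise, with the rows $|j|\leq vl$.

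\begin{lemma}\label{lem:local}
Let $g=g_m\cdots g_1$, with $m\leq W$, be a product of periodic operators of the same sign and the same kind. Assume that $X$ and all the matrices $g_k\cdots g_1X$ are nonzero, of width at most $W$. Let $K\equiv_uX$ with $3W\leq u\leq N-W$. Then $g$ has a lift $G$ of radius $u-W$ with $GK\neq0$. Moreover, every such lift satisfies $GK\equiv_{u-3W}gX$.
\end{lemma}

\begin{proof}
We treat column operators; for row operators, exchange rows and columns. Suppose that after $k-1$ steps the two matrices agree on the columns $|x|\leq z$, where $z\leq ue$. Call a factor of $g_k$ \emph{inner} if it involves only these columns. Since $u\leq N-W$, the rows outside $I_N$ are constant on these columns and contribute no letter. Hence an inner factor acts in the same way on both matrices. If $G_k$ contains all inner factors, the matrices agree after the $k$-th step on the columns $|x|\leq z-1$.

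Start with $z=ue$ and let each $G_k$ consist of exactly the inner factors. This gives a lift of radius $u-W$ with $GK\neq0$.

For an arbitrary such lift, start with $z=(u-W)e$. At the end the matrices agree on the columns $|x|\leq(u-2W)e$. At each step, a factor which is not inner involves two columns with $x\geq(u-2W)e$, or two columns with $x\leq-(u-2W)e$. A row with $|j|\leq(u-3W)l$ of the periodic matrix is constant on such a pair, by the bound on the width. By induction on $k$, these rows are changed only by inner factors and remain equal in the two matrices.
\end{proof}

The second lemma says that evacuation erases the Heisenberg part, whatever happens near the boundary.

\begin{lemma}\label{lem:core}
Let $V$ be a periodic staircase and $H=\tilde a_\sigma V$. Let $K\equiv_uH$ with $2W\leq u\leq N-W$, and assume that $H$ and $K$ have width at most $W$. Then $\ev(K)\equiv_{u-2W}V$.
\end{lemma}

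\begin{proof}
By Theorem \ref{thm:triple}, $H$ is killed by all elementary raising operators of sign $+$. For the row operators with $l=1$, this follows instead from (\ref{eq:count}), since $n_{j+1}(x)=n_j(x-e)+e\geq n_j(x)$. The matrices $H$ and $V$ have the same charges $t_j$, so $V$ has width at most $W$. They also have the same column sums, because $H$ has the same number $|\sigma|$ of nodes of each content. Put $j_1=(u-W)l$ and $x_1=(u-W)e$.

\emph{Step 1.} Apply to $K$ the operators $\dot e_j^+$ with $j>j_1$ as long as possible. We claim that the result is killed by $\dot e_j^+$ for all $j\geq-ul$. The rows $j\leq j_1$ are not changed, so only the case $j=j_1$ requires an argument.

Let $t=t_{j_1}$. For $j\geq j_1$, the rows $K_j$ and $H_j$ agree on $(-\infty,ue]$. In $H$ we have $n_j(ue)\geq n_{j_1}(ue)=t$. So the functions $\min(n_j,t)$ are the same for $K$ and $H$, and (\ref{eq:count}) gives
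\begin{equation}\label{eq:trunc}
\min(n_j,t)\leq\min(n_{j+1},t)\qquad(j\geq j_1).
\end{equation}
Suppose that $\dot e_j^+$, with $j>j_1$, moves a bead in column $y$. Then $n_j(y)>n_{j+1}(y)$, and (\ref{eq:trunc}) forces $n_{j+1}(y)\geq t$ and $n_j(y)>t$. The move subtracts $1$ from $n_j$ and adds $1$ to $n_{j+1}$ on $[y,\infty)$. Hence none of the functions $\min(n_j,t)$ changes. At the end we still have $n_{j_1}=\min(n_{j_1},t)\leq n_{j_1+1}$, which proves the claim.

The same argument, counting holes along columns, applies to the operators $e_x^+$ with $x>x_1$. Let $K^*$ be obtained from $K$ by exhausting both families. By Proposition \ref{prop:howe}, $K^*$ is killed by $\dot e_j^+$ for $j\geq-ul$ and by $e_x^+$ for $x\geq-ue$. So $Y=\ev(K^*)$ is killed by the same operators with the sign $-$.

\emph{Step 2.} For $j\geq-ul$, put $T_j=Y_j\cap[-ue,\infty)$. We show by descending induction on $j$ that $T_j$ is an initial segment of $[-ue,\infty)$, contained in $T_{j+1}$ if $j<Nl$.

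An element of $T_j\setminus T_{j+1}$ would give a letter $R$ for the rows $j,j+1$. Since $\dot e_j^-Y=0$, it would be followed by a letter $A$, that is, by a larger element of $T_{j+1}$. This is impossible, as $T_{j+1}$ is an initial segment. So $T_j\subset T_{j+1}$.

Next suppose that $x\geq-ue$, $x\notin T_j$ and $x+1\in T_j$. This gives a letter $R$ for the columns $x,x+1$. All higher rows contain $x+1$, so no letter $A$ follows it. This contradicts $e_x^-Y=0$.

\emph{Step 3.} The sums of the rows $|j|\leq j_1$ and of the columns $|x|\leq x_1$ are the same in $K$, $K^*$ and $Y$. They are thus those of $V$, restricted to $I_N$. With Step 2, this has two consequences.
\begin{itemize}
\item For $|j|\leq j_1$, the segment $T_j$ contains $V_j\cap[-ue,\infty)$, and equality implies $Y_j=V_j$.
\item For $|x|\leq x_1$, the beads of $Y$ in column $x$ and in the rows $j\geq-ul$ form a final segment of $I_N$. It is contained in the segment formed by the beads of $V$ in this column, and equality implies that the two columns are equal.
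\end{itemize}
Hence $Y$ and $V$ agree on the rectangle $|j|\leq j_1$, $|x|\leq x_1$. A row of $V$ with $|j|\leq(u-2W)l$ has both a bead and a hole in this rectangle, and so does a column with $|x|\leq(u-2W)e$. For these rows and columns equality holds above. Thus $Y\equiv_{u-2W}V$.

\emph{Step 4.} The matrix $\ev(K)$ is obtained from $Y$ by operators $\dot f_j^-$ with $j>j_1$ and $f_x^-$ with $x>x_1$. The former do not involve the rows $|j|\leq(u-2W)l$. They do not change the columns $|x|\leq(u-2W)e$ either, since these contain only beads in the rows $j>j_1$. The same holds for the latter, with holes in place of beads. So $\ev(K)\equiv_{u-2W}V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Set $W=w+|\bl|+|\dot\bl|$. Apply to $X$ periodic raising operators of sign $+$ as long as possible, first column operators and then row operators. Each column operator removes a node of $\bl$, and each row operator removes a node of $\dot\bl$. Since the two crystals commute, there are at most $|\bl|$ steps of the first kind and at most $|\dot\bl|$ of the second. All the matrices met have width at most $w$.

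By Theorem \ref{thm:triple}, the result is $H=\tilde a_\sigma V$ for a periodic staircase $V$, and the inverse sequence of operators leads from $V$ to $X^\circ$. The same inverse sequence with the sign $-$ leads from $V$ to $\Theta(X^\circ)$, through matrices of width at most $W$.

Let $K=(X_j)_{j\in I_N}$, so that $K\equiv_{N-W}X$. Two applications of Lemma \ref{lem:local} give lifts, of radii at least $N-5W$, which transform $K$ into a matrix $K_0\equiv_{N-7W}H$. They consist of raising operators, so $K_0$ has width at most $w$. By Lemma \ref{lem:core}, $\ev(K_0)\equiv_{N-9W}V$.

By Proposition \ref{prop:ev}, we recover $\ev(K)$ from $\ev(K_0)$ by applying the inverses of these lifts, taken with the sign $-$. These are lifts of the two products leading from $V$ to $\Theta(X^\circ)$. Two more applications of Lemma \ref{lem:local} give $\ev(K)\equiv_{N-15W}\Theta(X^\circ)$. Since $N-15W\geq1$, the theorem follows.
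\end{proof}

\begin{corollary}\label{cor:depth}
For any charge, the Heisenberg depth of $X$ is $(|X|-|\sE(X)|)/e$, where $|\cdot|$ is the rank. We have $\sE(X)=\Theta(X)$ if and only if this depth is zero.
\end{corollary}

\begin{proof}
The rank of $\sE(X)=\Theta(X^\circ)$ is $|X|-e|\sigma|$, while that of $\Theta(X)$ is $|X|$.
\end{proof}

The Heisenberg depth is one of the two integers which determine the support of a simple module \cite{Lo1}. A different way to read it from the symbol is given in \cite{GN}.

\begin{corollary}\label{cor:mull}
Let $\lambda$ be an $e$-regular partition, encoded by the set $X_0$, and let $N$ be as in Theorem \ref{thm:limit}. The sets $X_0+Ne,\ldots,X_0+e,X_0,X_0-e,\ldots,X_0-Ne$, cut off below at a common small integer, are the columns of a semistandard tableau. Slide this tableau into anti-normal shape by jeu de taquin. Then the middle column encodes $m_e(\lambda)^\tr$.
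\end{corollary}

\begin{proof}
For $l=1$, the matrix $X$ is killed by all $\dot e_j^+$. By (\ref{eq:count}), this says that the sets form a tableau. Its evacuation $Y$ is killed by all $\dot e_j^-$, which says that the columns $Y_{-N},\ldots,Y_N$, aligned at the bottom, form a skew tableau. By (\ref{eq:ev}), it is the anti-normal tableau in the same plactic class. Finally $X^\circ=X$ and $\Theta(\lambda)=m_e(\lambda)^\tr$.
\end{proof}

\subsection{The periodic procedure}

For $l\geq2$ and $j\in\Z/l\Z$, let $S_j^\pm$ be the involution which replaces the reduced word $A^pR^q$ of the rows $j,j+1$ by $A^qR^p$, in every period. This is the two row matching of \cite{JL1}, up to the exchange of the rows. It preserves the rank and exchanges the charges $t_j$ and $t_{j+1}$, where $t_{j+l}=t_j+e$. On charges, these involutions generate all permutations, together with the translations by $e$ times an integer vector of sum zero.

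\begin{definition}\label{def:eve}
Let $X=(\bl,\bt)$ have rank $n$. We define $\ev_e(X)$ as follows.
\begin{enumerate}
\item Apply involutions $S_{j_1}^+,\ldots,S_{j_m}^+$ in turn, chosen so that the charge of the result $X'$ satisfies $t'_{j+1}-t'_j>n$ for $1\leq j<l$.
\item Let $\rho\sqcup\sigma^e$ be the Euclidean division of the last component of $X'$.
\item Compute $\sE(X')$ and add $e\sigma$, part by part, to its first component.
\item Apply $S_{j_m}^-,\ldots,S_{j_1}^-$ in turn.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:eve}
We have $\ev_e=\Theta$. In particular, $\Phi=\tau\circ\ev_e$ on all multipartitions.
\end{theorem}

\begin{proof}
Each $S_j^\pm$ is a power of a periodic row operator, with exponent $p-q=t_{j+1}-t_j$. Hence $\Theta S_j^+=S_j^-\Theta$, and it suffices to show that step (3) produces $\Theta(X')$.

By Theorem \ref{thm:triple}, we have $X'=\tilde a_\sigma X'^\circ$ and $\Phi(X')=\tilde a_{\sigma^\tr}\Phi(X'^\circ)$. The charge $-\bt'_\rev$ also satisfies the hypothesis of Theorem \ref{thm:triple}(2). So $\Phi(X')$ is obtained by adjoining the parts of $(\sigma^\tr)^e$ to the last component of $\Phi(X'^\circ)$. Applying $\tau$, we see that $\Theta(X')$ is obtained by adding $e\sigma$ to the first component of $\Theta(X'^\circ)$. This matrix is $\sE(X')$, by Theorem \ref{thm:limit}.
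\end{proof}

By Corollary \ref{cor:depth}, the whole procedure reduces to $\sE$ whenever $\sE$ loses no node.

\section{Wall crossing bijections through faces}

\subsection{Rational Cherednik algebras}

We use the parameters $(\kappa,s_1,\ldots,s_l)$ of \cite{JL1,Lo1}, with the coordinates $\kappa$ and $h_j=\kappa s_j-j/l$. To a node $\gamma=(a,b,j)$ we attach the linear form $\chi_\gamma=\kappa(b-a)+h_j$ on $\R^{l+1}$, and we put $\chi_\bl=\sum_{\gamma\in\bl}\chi_\gamma$. The \emph{residue} of $\gamma$ at $\xi\in\R^{l+1}$ is the class of $\chi_\gamma(\xi)+j/l$ in $\R/\Z$.

The category $\mathcal{O}_\xi$ has standard modules $\Delta_\xi(\bl)$ and simple modules $L_\xi(\bl)$ \cite{GGOR}. Define the matrix $D_\xi$ by
\[
[L_\xi(\bl)]=\sum_\bmu D_\xi(\bl,\bmu)\,[\Delta_\xi(\bmu)].
\]
The lowest eigenvalue of the Euler element on $\Delta_\xi(\bl)$ is $l\chi_\bl(\xi)$, up to a constant depending only on $\xi$ and the rank. Thus
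\begin{equation}\label{eq:euler}
D_\xi(\bl,\bmu)\neq0\ \Longrightarrow\ l(\chi_\bmu-\chi_\bl)(\xi)\in\Z_{\geq0}.
\end{equation}

\begin{condition}\label{cond}
From now on, $s$ is a parameter such that $\kappa=r/e$, with $r$ prime to $e\geq2$, and $rs_j\in\Z$ for all $j$. We fix $n$ and set $\mathcal{L}=s+\Z^{l+1}$, in the coordinates $(\kappa,h_1,\ldots,h_l)$.
\end{condition}

This is the setting of \cite{JL1}, with both signs of $\kappa$ allowed. Define $c_j\in\Z/e\Z$ by $\kappa s_j\equiv\kappa c_j\pmod\Z$. At every point of $\mathcal{L}$, two nodes have the same residue if and only if they have the same value of $b-a+c_j$. Note that on $\mathcal{L}$
\begin{equation}\label{eq:generic}
h_i-h_j-\kappa m\in\Z-(i-j)/l\qquad\text{for all integers } m\equiv c_i-c_j .
\end{equation}
The \emph{walls} are the hyperplane $\kappa=0$ and the hyperplanes $h_i-h_j=\kappa m$, where $i\neq j$, $|m|<n$ and $m\equiv c_i-c_j$. They do not meet $\mathcal{L}$. Two chambers are \emph{opposite} with respect to a common face $F$ if the walls separating them are exactly those containing $F$.

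\subsection{Triangular permutations}

For $s'\in\mathcal{L}$, identify the Grothendieck groups of $\mathcal{O}_s$ and $\mathcal{O}_{s'}$ in rank $n$ through their standard bases. Then $D_sD_{s'}^{-1}$ expresses the simple modules of $\mathcal{O}_s$ in terms of those of $\mathcal{O}_{s'}$.

\begin{definition}
A permutation $\pi$ is \emph{triangular} for a square matrix $T$ if, for some total order on the indices, the matrix $(T(\bl,\pi(\bmu)))_{\bl,\bmu}$ is triangular with diagonal entries $\pm1$. The \emph{wall crossing bijection} $\mathfrak{wc}_{s\to s'}$ is the triangular permutation for $D_sD_{s'}^{-1}$, if it exists.
\end{definition}

There is at most one triangular permutation, because it is the only permutation $\pi$ with $T(\bl,\pi(\bl))\neq0$ for all $\bl$. A perverse equivalence sends simple objects to shifts of simple objects on each subquotient of its filtration, so its bijection is triangular (compare \cite{GY}). Consequently, \emph{every perverse equivalence $D^b(\mathcal{O}_s)\to D^b(\mathcal{O}_{s'})$ which fixes the classes of the standard modules induces $\mathfrak{wc}_{s\to s'}$}. The definition thus agrees with that of Losev. For opposite chambers, the existence of $\mathfrak{wc}_{s\to s'}$ will be part of our theorem.

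For $\bt\in\Z^k$, let $D^+_{e,\bt}$ be the matrix $D_\xi$ in level $k$ for $\kappa=1/e$ and $(s_1,\ldots,s_k)=\bt$. Define $D^+_{\infty,\bt}$ in the same way with $\kappa$ irrational. For finite or infinite $e$, put $D^-_{e,\bt}(\bl,\bmu)=D^+_{e,-\bt_\rev}(\tau\bl,\tau\bmu)$. Congruence modulo $\infty$ means equality. We need three known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item In rank $n$, the matrix $D_\xi$ for $\xi\in\mathcal{L}$ depends only on the chamber of $\xi$.
\item Let $\xi\in\R^{l+1}$, and let $e'\in\{2,3,\ldots,\infty\}$ be the order of $\kappa(\xi)$ in $\R/\Z$. Suppose that $\{1,\ldots,l\}$ is a disjoint union of ordered subsets $J$, equipped with charges $\bt^J$, such that two nodes have the same residue exactly when they belong to the same $J$ and their contents are congruent modulo $e'$. If $\chi_\gamma(\xi)$ sorts such nodes in the JMMO order, then $D_\xi=\bigotimes_JD^+_{e',\bt^J}$. If it sorts them in the reverse order, then $D_\xi=\bigotimes_JD^-_{e',\bt^J}$.
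\item For finite $e\geq2$, the permutation $\Theta$ is triangular for $D^+_{e,\bt}(D^-_{e,\bt})^{-1}$ in each rank.
\end{enumerate}
\end{theorem}

Assertion (1) is due to Losev \cite{Lo1,Lo2}. Assertion (2) combines the decomposition of $\mathcal{O}_\xi$ as a tensor product (see \cite[Section 4]{Lo1}) with Webster's description of $\mathcal{O}_\xi$ by a diagrammatic algebra, which is Morita equivalent to that of an Uglov weighting \cite{We}. It is the form of Rouquier's conjecture for arbitrary parameters; see also \cite{RSVV,Lo5}. Assertion (3) restates the theorem of \cite[Section 3]{GJN}: Ringel duality is a perverse equivalence between the categories of charges $\bt$ and $-\bt_\rev$, which sends $[\Delta(\bl)]$ to $[\Delta(\tau\bl)]$ and induces $\Phi$. In level one, it is \cite[Corollary 5.7]{Lo1}.

\begin{lemma}\label{lem:line}
Let $\xi,\theta\in\R^{l+1}$, and assume $\chi_\bl(\theta)=\chi_\bmu(\theta)$. Then $D_{\xi+z\theta}(\bl,\bmu)$ is independent of $z\in\R$ outside a finite set.
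\end{lemma}

\begin{proof}
The number $d=l(\chi_\bmu-\chi_\bl)(\xi+z\theta)$ does not depend on $z$. By (\ref{eq:euler}), we may assume $d\in\Z_{\geq0}$. Let $\mathfrak{h}$ be the reflection representation, and let $L_m$ be the component of degree $m$ of $L_{\xi+z\theta}(\bl)$, with lowest degree $0$. Comparing graded characters shows that our entry is the multiplicity of $\bmu$ in $\sum_i(-1)^i[L_{d-i}\otimes\Lambda^i\mathfrak{h}^*]$. Now $L_m$ is the image of the equivariant map $S^m\mathfrak{h}^*\otimes\bl\to\operatorname{Hom}(S^m\mathfrak{h},\bl)$ given by the action on the standard module. This map depends polynomially on $z$. Its rank on each isotypic component is therefore constant outside a finite set.
\end{proof}

\begin{proposition}\label{prop:finite}
For $\bt\in\Z^k$, the permutation $\ev$ is triangular for $D^+_{\infty,\bt}(D^-_{\infty,\bt})^{-1}$ in each rank.
\end{proposition}

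\begin{proof}
Fix the rank. The parameters with $(s_1,\ldots,s_k)=\bt$ and $\kappa=z$ form a line of direction $\theta=(1,\bt)$. If $z$ is irrational, or nonzero and small, (\ref{eq:euler}) shows that the entries with $\chi_\bl(\theta)\neq\chi_\bmu(\theta)$ vanish. By Lemma \ref{lem:line}, we get $D^+_{\infty,\bt}=D^+_{e',\bt}$ for all large $e'$. The same follows for the sign $-$.

Take $e'$ so large that the symbols of the given rank and charge fit into a window of $e'$ consecutive columns. Extend each binary matrix with $k$ rows on this window to a periodic matrix, with $X_{j+k}=X_j+e'$. On the window, the new rows are full or empty. So the elementary operators of the finite matrix act as the corresponding periodic operators, and staircases extend to staircases. By Proposition \ref{prop:ev}, $\Theta$ restricts to $\ev$ on these matrices. We conclude by Theorem \ref{thm:known}(3).
\end{proof}

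\subsection{The main theorem}

Let $s,s'\in\mathcal{L}$ lie in chambers $C,C'$ which are opposite with respect to a face $F$. Choose a point $\theta\in\Z^{l+1}$ in the relative interior of $F$. We divide $\{1,\ldots,l\}$ into ordered classes $J$, with charges $\bt^J=(t_j)_{j\in J}$, as follows.

\emph{Case 1: $\kappa(\theta)\neq0$.} The indices $i,j$ are in the same class if $(h_i-h_j)(\theta)/\kappa(\theta)$ is an integer congruent to $c_i-c_j$ modulo $e$. In each class, choose integers $t_j$ such that this integer is $t_i-t_j$. Order the class by decreasing value of $h_j(s)-\kappa(s)t_j$.

\emph{Case 2: $\kappa(\theta)=0$.} Here $\kappa$ has opposite signs at $s$ and $s'$, and we assume $\kappa(s)>0$. The indices $i,j$ are in the same class if $h_i(\theta)=h_j(\theta)$. Write $h_j(s)/\kappa(s)=t_j+\delta_j$, where $t_j$ is an integer congruent to $c_j$ and $0\leq\delta_j<e$. Order each class by decreasing value of $\delta_j$.

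In both cases there are no ties, by (\ref{eq:generic}). We write $\bl^J$ for the multipartition $(\lambda^j)_{j\in J}$, in this order and with the charge $\bt^J$.

\begin{theorem}\label{thm:main}
For every face $F$, the wall crossing bijection $\mathfrak{wc}_{s\to s'}$ exists. For all $\bl\in\Pi^l(n)$ and every class $J$, it satisfies
\[
\mathfrak{wc}_{s\to s'}(\bl)^J=
\begin{cases}
\ev(\bl^J)&\text{if $\kappa$ does not vanish on $F$,}\\
\ev_e(\bl^J)&\text{if $\kappa$ vanishes on $F$ and $\kappa(s)>0$.}
\end{cases}
\]
In the second case, $\mathfrak{wc}_{s'\to s}$ acts on each $\bl^J$ by $\tau\circ\ev_e\circ\,\tau$.
\end{theorem}

\begin{proof}
Choose an integer $M\geq2$ with $Ms\in\Z^{l+1}$. Then $s^-=(1-M)s$ belongs to $\mathcal{L}$ and is a negative multiple of $s$. For large integers $z$, we have $s+z\theta\in C\cap\mathcal{L}$ and $s^-+z\theta\in C'\cap\mathcal{L}$. By Theorem \ref{thm:known}(1), the matrices at these points are $D_s$ and $D_{s'}$ in rank $n$.

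Group the $l$-partitions of $n$ into blocks according to the value of $\chi_\bl(\theta)$. Letting $z$ tend to infinity in (\ref{eq:euler}), we see that $D_s$ and $D_{s'}$ are block triangular for the same order of the blocks. For irrational $z$, (\ref{eq:euler}) shows that $D_{s+z\theta}$ and $D_{s^-+z\theta}$ are block diagonal. By Lemma \ref{lem:line}, we may fix an irrational $z$ such that, for $\xi=s+z\theta$ and $\xi^-=s^-+z\theta$, the matrices $D_\xi$ and $D_{\xi^-}$ are the block diagonal parts of $D_s$ and $D_{s'}$. Then $D_sD_{s'}^{-1}$ is block triangular, with diagonal part $D_\xi D_{\xi^-}^{-1}$. A triangular permutation for the latter matrix preserves the blocks, and is therefore triangular for the former.

As $z$ is irrational, two nodes $\gamma,\gamma'$ have the same residue at $\xi$ if and only if they have the same residue at $s$ and $\chi_\gamma(\theta)=\chi_{\gamma'}(\theta)$. The same holds at $\xi^-$. For such nodes, $\chi_\gamma-\chi_{\gamma'}$ takes the same value at $\xi$ as at $s$, and $1-M$ times this value at $\xi^-$. So the orders at $\xi$ and $\xi^-$ are opposite.

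In Case 1, $\kappa(\xi)$ and $\kappa(\xi^-)$ are irrational. The condition on $\gamma,\gamma'$ says that they lie in components $i,j$ of the same class and have the same content. Then
\[
\chi_\gamma-\chi_{\gamma'}=(h_i-\kappa t_i)-(h_j-\kappa t_j),
\]
so the order at $\xi$ is the JMMO order. We put $e'=\infty$.

In Case 2, $\kappa(\xi)$ and $\kappa(\xi^-)$ have order $e$ in $\R/\Z$. The condition says that the nodes lie in the same class and have congruent contents. For a node in the component $j$, the number $\chi_\gamma(s)/\kappa(s)$ is its content plus $\delta_j$. Since $0\leq\delta_j<e$, the order at $\xi$ is again the JMMO order. We put $e'=e$.

In both cases, Theorem \ref{thm:known}(2) gives
\[
D_\xi D_{\xi^-}^{-1}=\bigotimes_J D^+_{e',\bt^J}(D^-_{e',\bt^J})^{-1}.
\]
A product of triangular permutations is triangular for the tensor product, with the lexicographic order. The formula now follows from Proposition \ref{prop:finite} in Case 1, and from Theorems \ref{thm:known}(3) and \ref{thm:eve} in Case 2. Finally, $\mathfrak{wc}_{s'\to s}$ is the inverse of $\mathfrak{wc}_{s\to s'}$, and $\Theta^{-1}=\tau\Theta\tau$.
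\end{proof}

If $F$ spans a wall $h_i-h_j=\kappa m$ and $\theta$ is generic in $F$, the only class with more than one element is $\{i,j\}$. We then recover the main theorem of \cite{JL1}. If $F$ spans the wall $\kappa=0$, all classes are singletons and we recover Losev's formula.

\begin{example}\label{ex:cycle}
Take $l=3$, $n=1$, $\kappa>0$ and $s_1=s_2=s_3=0$. Let $F$ be the face $h_1=h_2=h_3$, $\kappa\geq0$. There is one class, with charge $(0,0,0)$, and the wall crossing bijection is the $3$-cycle
\[
(1,\emptyset,\emptyset)\mapsto(\emptyset,\emptyset,1)\mapsto(\emptyset,1,\emptyset)\mapsto(1,\emptyset,\emptyset).
\]
On the other hand, each of the three walls containing $F$ exchanges two components. The composition along a minimal gallery from $C$ to $C'$ is the transposition $(\lambda^1,\lambda^2,\lambda^3)\mapsto(\lambda^3,\lambda^2,\lambda^1)$.
\end{example}

\begin{remark}
Like \cite{JL1,GJN}, we have assumed $e\geq2$. Integral values of $\kappa$ are not treated here.
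\end{remark}

\begin{thebibliography}{GGOR}

\bibitem[CPY]{CPY} M. Chmutov, P. Pylyavskyy and E. Yudovina, \emph{Matrix-ball construction of affine Robinson--Schensted correspondence}, Selecta Math. 24 (2018).

\bibitem[DK]{DK} V. Danilov and G. Koshevoy, \emph{Arrays and the combinatorics of Young tableaux}, Russian Math. Surveys 60 (2005).

\bibitem[Fu]{Fu} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[Ge]{Ge} T. Gerber, \emph{Triple crystal action in Fock spaces}, Adv. Math. 329 (2018), arXiv:1601.00581.

\bibitem[GJN]{GJN} T. Gerber, N. Jacon and E. Norton, \emph{Generalized Mullineux involution and perverse equivalences}, Pacific J. Math. 306 (2020), arXiv:1808.06087.

\bibitem[GN]{GN} T. Gerber and E. Norton, \emph{The $\mathfrak{sl}_\infty$-crystal combinatorics of higher level Fock spaces}, J. Comb. Algebra 2 (2018).

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\mathcal{O}$ for rational Cherednik algebras}, Invent. Math. 154 (2003).

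\bibitem[GY]{GY} F. Gossow and O. Yacobi, \emph{On the action of the Weyl group on canonical bases}, arXiv:2306.08857.

\bibitem[HLLY]{HLLY} I. Halacheva, A. Licata, I. Losev and O. Yacobi, \emph{Categorical braid group actions and cactus groups}, Adv. Math. 429 (2023).

\bibitem[HK]{HK} A. Henriques and J. Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. 132 (2006).

\bibitem[JL1]{JL1} N. Jacon and C. Lecouvey, \emph{Crystal isomorphisms and wall crossing maps for rational Cherednik algebras}, arXiv:1603.02220.

\bibitem[JL2]{JL2} N. Jacon and C. Lecouvey, \emph{On the Mullineux involution for Ariki--Koike algebras}, J. Algebra 321 (2009), arXiv:0804.0478.

\bibitem[JL3]{JL3} N. Jacon and C. Lecouvey, \emph{Crystal isomorphisms and Mullineux involution II}, arXiv:2307.01065.

\bibitem[KMR]{KMR} V. Krylov, I. Mashanova-Golikova and L. Rybnikov, \emph{Bethe subalgebras in Yangians and Kirillov--Reshetikhin crystals}, arXiv:2212.11995.

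\bibitem[vL]{vL} M. van Leeuwen, \emph{Double crystals of binary and integral matrices}, Electron. J. Combin. 13 (2006).

\bibitem[Lo1]{Lo1} I. Losev, \emph{Supports of simple modules in cyclotomic Cherednik categories $\mathcal{O}$}, Adv. Math. 377 (2021), arXiv:1509.00526.

\bibitem[Lo2]{Lo2} I. Losev, \emph{Derived equivalences for rational Cherednik algebras}, Duke Math. J. 166 (2017).

\bibitem[Lo3]{Lo3} I. Losev, \emph{Wall-crossing functors for quantized symplectic resolutions: perversity and partial Ringel dualities}, arXiv:1604.06678.

\bibitem[Lo4]{Lo4} I. Losev, \emph{Cacti and cells}, J. Eur. Math. Soc. 21 (2019), arXiv:1506.04400.

\bibitem[Lo5]{Lo5} I. Losev, \emph{Proof of Varagnolo--Vasserot conjecture on cyclotomic categories $\mathcal{O}$}, Selecta Math. 22 (2016).

\bibitem[RSVV]{RSVV} R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. 204 (2016).

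\bibitem[We]{We} B. Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma 5 (2017), arXiv:1306.0074.

\end{thebibliography}

\end{document}
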